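# Limit shapes, fluctuations and a sharp concavification threshold for random meets and joins in the majorisation lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the majorisation meet and join of $m$ independent uniform points of the simplex with $n$ coordinates. For $m=e^{cn+o(n)}$ we find both limit shapes and their one-point fluctuations. The meet has Gumbel fluctuations, while the join has an explicit non-Gumbel law. We also find the limit law of the sup-norm distance from the meet to the bottom element, at every growth rate of $m$, and the collapse threshold in every $\ell^p$ norm. Finally, we show that concavification becomes unnecessary in the construction of the join precisely at $\log m\sim n^{3/2}\sqrt{\log n}$. This answers the high-dimensional questions of Bisi, Cunden, Gramegna and Ligabò.

## 1. Introduction

Let $Y,Y^1,\dots,Y^m$ be independent and uniform on
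$$\Delta^\downarrow=\Big\{y_1\ge\dots\ge y_n\ge0:\ \sum_j y_j=1\Big\}.$$
Put $\phi_k(y)=y_1+\dots+y_k$ and $M_k=\max_i\phi_k(Y^i)$. The majorisation meet $\Lambda$ of the sample satisfies $\phi_k(\Lambda)=\min_i\phi_k(Y^i)$. For the join $V$, the sequence $(\phi_k(V))_{k=0}^n$ is the least concave majorant of $(M_k)_{k=0}^n$ [1, 2].

Write $\bot=(1/n,\dots,1/n)$ and $\varepsilon=m^{-1/(n-1)}$. Throughout, $G,G'$ are independent standard Gumbel variables.

### Previous results

The best results I know of are those of Bisi, Cunden, Gramegna and Ligabò [1].

- As $n\to\infty$, $n\|\Lambda-\bot\|_\infty\to0$ a.s. if and only if $(\log m)/n\to\infty$ (Theorem 4.15).
- If $(\log m)/n\to c$, then $V_1\to1-e^{-c}$ a.s., with Gumbel fluctuations (Theorem 4.16, Corollary 4.17).
- For **fixed** $n$ and $m\to\infty$, the rescaled partial sums of $V$ become independent, and $P(\phi_k(V)=M_k\text{ for all }k)\to1$ (Theorem 4.12).

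Section 7.2 of [1] asks for the limit and fluctuations of $n\|\Lambda-\bot\|_\infty$ in the exponential regime. It also asks for the full profiles, and whether concavification is inactive in high dimension. Remark 4.18 there leaves the $\ell^p$ threshold open.

The proofs below use three classical ideas: entropy minimisation for large deviations of trimmed sums [3], the saddlepoint method [4], and Poisson families of parabolas, as in the study of Gaussian convex hulls [5, 6].

### The limit functions

For $z\in\mathbb R$, let $U_z$ have density $Be^{z(1-u)}$ on $[0,1]$, with mean $\mu$ and variance $v$. Thus
$$B=\frac z{e^z-1},\qquad \mu=\frac{1-B}z,\qquad v=\frac{1-B^2e^z}{z^2},$$
extended continuously to $z=0$. For $\alpha\in(0,1)$ and $\bar\alpha=1-\alpha$, define
$$h=\alpha^2+\alpha\bar\alpha B+\bar\alpha^2B\mu,\qquad q=\frac{\bar\alpha B}h,\qquad t=\frac{\alpha(\alpha+\bar\alpha B)}h,\qquad I=\log h+\bar\alpha(B+z).$$

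For $c>0$, the equation $I(\alpha,z)=c$ has exactly two roots $z_-<-\log\alpha<z_+$ (Lemma 5). Set
$$L_c^\pm(\alpha)=t(\alpha,z_\pm),\qquad q_c^\pm(\alpha)=q(\alpha,z_\pm),\qquad L_0^\pm(\alpha)=\alpha-\alpha\log\alpha .$$
Values at $\alpha=0,1$ are understood as limits.

The map $z\mapsto a=1/\mu-1$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. In this variable, put
$$J(a)=\log(B\mu)+B+z,\qquad K(a)=\mu/\sqrt v .$$
The function $J$ decreases from $\infty$ to $0$.

### New results

**Theorem 1 (limit shapes).** Let $n\to\infty$ and $m=m_n$. All random limits here are almost sure.

(a) If $(\log m)/n\to c\in[0,\infty)$, then
$$\max_{1\le k\le n}|\phi_k(\Lambda)-L^-_c(k/n)|\to0,\qquad \max_{1\le k\le n}|\phi_k(V)-L^+_c(k/n)|\to0 .$$
If $c>0$, then also $\max_k|n\Lambda_k-q_c^-(k/n)|\to0$ and $n\|\Lambda-\bot\|_\infty\to J^{-1}(c)$.

(b) If $(\log m)/n\to\infty$, then
$$\max_{1\le k\le n}\Big|\frac{n\Lambda_k-1}{\varepsilon}-\Big(1-\frac{2k}n\Big)\Big|\to0 .$$

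(c) For $p\in[1,\infty]$, we have $n\|\Lambda-\bot\|_p\to0$ if and only if $\frac{\log m}n-\frac{\log n}p\to\infty$.

The case $p=\infty$ of (c) is Theorem 4.15 of [1].

**Theorem 2 (distance to the bottom).** Let $n,m\to\infty$, and suppose that $ne^{-1-1/\varepsilon}\to\omega\in[0,\infty]$. Let $a_n$ be any solution of $mK(a)e^{-nJ(a)}=1$. Then
$$n|J'(a_n)|\,\big(a_n-n\|\Lambda-\bot\|_\infty\big)\Rightarrow\min(G,\,G'+\omega).$$

In the subexponential and exponential regimes $\omega=\infty$, so the limit is Gumbel. The law changes at a second transition, $m^{1/(n-1)}=\log n+O(1)$.

For the next theorem put $w=(1-\mu)^2/v$ and
$$\theta=\frac{h(\alpha e^z-1)}{\alpha\bar\alpha},\quad \sigma^2=\frac{\alpha\bar\alpha}{1+\bar\alpha+\alpha w},\quad \rho=\frac{1+\bar\alpha+\alpha w}{\alpha e^z+\bar\alpha+\alpha w},\quad A=\frac{\sigma}{\sqrt{2\pi v}\,\alpha q\,|\alpha e^z-1|}.$$
Note that $1/\rho=1+\theta\sigma^2/h$.

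**Theorem 3 (bulk fluctuations).** Let $n\to\infty$, $(\log m)/n\to c\in(0,\infty)$ and $k/n\to\alpha\in(0,1)$. Put $c_n=n^{-1}\log(m/\sqrt n)$.

(a) With the constants evaluated at $(\alpha,z_-)$,
$$n\theta\big(\phi_k(\Lambda)-L^-_{c_n}(k/n)\big)-\log(A\sqrt\rho)\Rightarrow G.$$

(b) With the constants evaluated at $(\alpha,z_+)$, we have $0<\rho<1$ and
$$P(\phi_k(V)=M_k)\to\rho,$$
$$n\theta\big(\phi_k(V)-L^+_{c_n}(k/n)\big)-\log A\ \Rightarrow\ W:=-\log(E+\iota E')+\frac{1-\rho}2Z^2 .$$
Here $E,E'\sim\mathrm{Exp}(1)$, $\iota\sim\mathrm{Bernoulli}(1-\rho)$ and $Z\sim N(0,1)$ are independent.

Since $\mathbb Ee^{-sW}=\Gamma(1+s)\sqrt{1+(1-\rho)s}$, the law of $W$ is not of Gumbel type.

**Theorem 4 (the join, uniformly in the dimension).** For $1\le r<n$, put
$$\nu_r=\binom nr\binom{n-1}r,\qquad E_r=m\nu_r(1-M_{n-r})^r.$$

(a) There is an absolute constant $C$ such that, for all $m\ge2$ and $1\le d<n$,
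$$d_{TV}\big((E_1,\dots,E_d),\ \mathrm{Exp}(1)^{\otimes d}\big)\le C\,d\,(\log m)^2\,m^{-1/d}.$$

(b) As $m\to\infty$,
$$\sup_{n\ge2}\Big|P\big(\phi_k(V)=M_k\text{ for all }k\big)-\exp\Big(-\tfrac23\,n\,e^{-(\log m)^2/n^3}\Big)\Big|\to0 .$$

Thus, as $m\to\infty$, concavification is inactive with probability tending to one if and only if $(\log m)^2/n^3-\log n\to\infty$. In that whole range, (a) with $d=n-1$ gives the fixed-dimensional limit theorem of [1] for the join, in total variation.

## 2. The rate function

We use the identities $\mu'=-v$ and $B'=-B(1-\mu)=zv-\mu$.

Put $\beta=\alpha/h$. Let $f$ be the density of the mixture that equals $qU_z$ with probability $\bar\alpha$, and $q+\beta\,\mathrm{Exp}(1)$ with probability $\alpha$. Then $\theta=z/q-1/\beta$ and $t=\alpha(q+\beta)$. Direct substitution gives
$$f(s)=h\,e^{-z(s-q)/q+\theta(s-q)_+}\quad(s\ge0),\qquad \int sf=1,\qquad \int f\log f=I-1. \tag{1}$$

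**Lemma 5.** We have $\partial_zt>0$, $\partial_\alpha q<0$ and
$$dI=\theta\,(dt-q\,d\alpha). \tag{2}$$
For $c>0$, the roots $z_\pm$ exist, are unique, and are smooth in $(\alpha,c)$. Moreover $(L_c^\pm)'=q_c^\pm$, and
$$L^+_c(0)=1-e^{-c},\qquad q_c^-(0)=1+J^{-1}(c),\qquad q_c^-(1)=1-e^{-c}.$$
Finally, $J'=-B\mu$, and
$$\begin{aligned}&J\sim|J'|\sim e^{-1-a},\quad K\to1&&(a\to\infty),\\ &J=-\log a+o(1),\quad |J'|\sim K\sim 1/a&&(a\to0).\end{aligned}\tag{3}$$

*Proof.* The two monotonicity claims follow from
$$\frac t{1-t}=\frac{\alpha^2/B+\alpha\bar\alpha}{\bar\alpha^2\mu},\qquad \frac1q=\frac{\alpha^2}{\bar\alpha B}+\alpha+\bar\alpha\mu .$$
Since $\int df=\int s\,df=0$ and $\int(s-q)_+f=t-\alpha q$, (1) gives
$$dI=\theta\int(s-q)_+\,df=\theta\,\big(d(t-\alpha q)+\alpha\,dq\big).$$
This is (2).

At $z=-\log\alpha$ we have $h=\alpha$, $I=0$ and $t=\alpha-\alpha\log\alpha$, and $\theta$ changes sign there. Also $I\to\infty$ as $z\to\pm\infty$. Together with (2), this proves the claims about $z_\pm$ and $(L_c^\pm)'$.

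Next, $dJ/dz=-vB/\mu$ and $da/dz=v/\mu^2$, so $J'=-B\mu$. As $z\to\infty$, we have $1+a=z+o(1)$, $B\mu\sim e^{-z}$ and $J\to0$. As $z\to-\infty$, we have $B\sim|z|\sim1/a$, $B+z\to0$ and $B(1-\mu)\to1$. In both cases $v\sim z^{-2}$. This proves (3).

Let $\alpha\to0$. For fixed $z$, $I\to J(1/\mu-1)$ and $q\to1/\mu$. Monotonicity of $I$ on $z<-\log\alpha$ then gives $q^-_c(0)$. For $z=z_+\to\infty$ we have $c=\log h+\bar\alpha z+o(1)$. Since $h\ge\alpha^2$, it follows that $\alpha z\to0$. Hence $1-t=\bar\alpha^2B\mu/h\sim e^{-z}/h\to e^{-c}$.

Let $\alpha\to1$. For fixed $z$, $I\to0$. So $z_-\to-\infty$, and at $z_-$ we have $h\to e^c$. Therefore $1-q=(\alpha^2-\bar\alpha^2B(1-\mu))/h\to e^{-c}$. ∎

## 3. Sharp estimates for one sample

Let $\xi$ be uniform on $\{\xi\in\mathbb R_{\ge0}^n:\sum\xi_j=n\}$. Its first $n-1$ coordinates have density $n!/n^n$. We take $nY$ to be its decreasing rearrangement.

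Let $g_{r,z}$ be the density of a sum of $r$ independent copies of $U_z$. Then
$$g_{r,0}(s)=B^{-r}e^{z(s-r)}g_{r,z}(s). \tag{4}$$

We use these standard facts about log-concave laws.

- Linear images and convolutions of log-concave laws are log-concave [7].
- On $\mathbb R$, a centred log-concave law of variance one has density and third absolute moment bounded by absolute constants [7].
- Log-concave densities that converge weakly to a continuous density converge uniformly [8, Proposition 2].

With Lyapunov's theorem, these give a *local limit theorem*: the standardised density of a sum of $r$ i.i.d. log-concave variables converges uniformly to the normal density $\varphi$, uniformly in the law of the summands. We write $\varphi_\sigma$ for the $N(0,\sigma^2)$ density.

### The extreme coordinates

**Lemma 6.** Let $F_n(a)=P(nY_1\le1+a)$. As $n\to\infty$, uniformly in $a>0$,
$$F_n(a)\sim K(a)e^{-nJ(a)}. \tag{5}$$
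For $a>0$ and $0<a'\le1$,
$$\begin{gathered}F_n(a)=a^{n-1}F_n(1/a),\qquad P(nY_n\ge1-a')=a'^{\,n-1},\\ P(nY_1\le1+a\mid nY_n\ge1-a')=F_n(a/a').\end{gathered}\tag{6}$$

*Proof.* The event $\{\max_j\xi_j\le1+a\}$ is a slice of a cube, so
$$F_n(a)=\frac{n!}{n^n}(1+a)^{n-1}g_{n,0}\Big(\frac n{1+a}\Big).$$
Choose $z$ with $\mu=1/(1+a)$. Then (4), Stirling's formula and the local limit theorem give (5).

The first identity in (6) follows from $g_{n,0}(s)=g_{n,0}(n-s)$. The other two hold because $\{\min_j\xi_j\ge1-a'\}$ is the simplex shrunk about its centre by the factor $a'$. ∎

In particular, (3), (5) and monotonicity give the classical law of the largest spacing:
$$ne^{-1-b_n}\to\omega\in[0,\infty]\quad\Longrightarrow\quad F_n(b_n)\to e^{-\omega}. \tag{7}$$

### The bulk

In the next two lemmas, $(\alpha,z)$ may depend on $n$ within a compact subset of $\{\theta\ne0\}$. Define
$$N(s)=\#\{j:\xi_j>s\},\qquad \Pi(s)=\sum_j(\xi_j-s)_+,$$
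$$x=\Pi(q)+n\alpha q-nt,\qquad y=\frac{N(q)-n\alpha}{\sqrt n}.$$

**Lemma 7.** Uniformly for bounded $x$ and bounded $y=(j-n\alpha)/\sqrt n$,
$$P(N(q)=j,\ x\in dx)\sim\frac{A|\theta|}n\,e^{-nI-\theta x}\varphi_\sigma(y)\,dx. \tag{8}$$
If $\theta>0$, then for large $n$, all $u\ge-n^{2/3}$ and all $S\ge0$,
$$P(x>u,\ |y|\ge S)\le Cn^{-1/2}e^{-nI-\theta u}\big((1+S)^{-2}+n^{-1/2}\big). \tag{9}$$

*Proof.* By (1), $\prod_jf(\xi_j)=e^{n(I-1)+\theta x}$ on the simplex. Let $b_j$ be the $\mathrm{Bin}(n,\alpha)$ probabilities. Let $\gamma_j$ be the density of a sum of $j$ independent exponentials of mean $\beta$.

Changing measure to $f^{\otimes n}$ shows that, for $0<j<n$, the density on the left of (8) equals
$$\frac{n!\,e^n}{n^n}\,e^{-nI-\theta x}\;b_j\;\gamma_j(n\alpha\beta+x)\;\frac1q\,g_{n-j,z}\Big(\frac{n-jq-n\alpha\beta-x}q\Big). \tag{10}$$
The arguments of $\gamma_j$ and $g_{n-j,z}$ differ from the respective means by $x-\beta y\sqrt n$ and $-x/q-(1-\mu)y\sqrt n$. Stirling's formula and the local limit theorem show that (10) is asymptotic to
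$$\frac{e^{-nI-\theta x}}{2\pi n\,\alpha\bar\alpha\beta q\sqrt v}\exp\Big(-\frac{y^2}2\Big[\frac1{\alpha\bar\alpha}+\frac1\alpha+\frac w{\bar\alpha}\Big]\Big).$$
This is (8).

For all $0<j<n$, (10) is at most $Cn^{-1/2}e^{-nI-\theta x}\,b_j\cdot n/\sqrt{j(n-j)}$. The last factor is bounded for $j/n\in[\alpha/2,(1+\alpha)/2]$. For the other $j$ it is $O(\sqrt n)$, and their binomial mass is $O(1/n)$. Sum over $j$ using Chebyshev's inequality, and integrate over $x>u$.

The cases $j=0$ and $j=n$ force $x=-n\alpha\beta$ and $x=-n\bar\alpha q(1-\mu)$, respectively. They do not contribute to (9). ∎

**Lemma 8.** If $\alpha=k/n$, then for each fixed $u_0\in\mathbb R$,
$$P\big(n\theta(\phi_k(Y)-t)\ge u_0\big)\sim A\sqrt\rho\;n^{-1/2}e^{-nI-u_0}.$$

*Proof.* We may assume that $(\alpha,z)$ converges. Let $p_n$ be the joint density of
$$u=n(\phi_k(Y)-t),\qquad s=\sqrt n\,(nY_k-q).$$
It is log-concave, because $(u,s)$ is an affine image of $Y$.

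Put $\hat q=q+s/\sqrt n$. The $k-1$ largest coordinates of $\xi$ exceed $\hat q$ by a total of $nt+u-k\hat q$. The $n-k$ smallest lie in $[0,\hat q]$ and sum to $n-nt-u$. Hence
$$p_n(u,s)=\frac{n!}{n^{n+1/2}}\,k\binom nk\frac{(nt+u-k\hat q)^{k-2}}{(k-2)!}\;\hat q^{\,n-k-1}\;g_{n-k,0}\Big(\frac{n-nt-u}{\hat q}\Big).$$
The same volume computation applies to the density in (8) at $j=k$, $x=0$. It shows that $p_n(0,0)$ equals that density times $(k-1)/(\beta\sqrt n)$. Thus
$$p_n(0,0)\sim A|\theta|h\,\varphi_\sigma(0)\,n^{-1/2}e^{-nI}.$$

Up to locally uniform $o(1)$ errors, the three variable factors of $p_n$ contribute the following to $\log(p_n(u,s)/p_n(0,0))$:
$$\frac u\beta-hs\sqrt n-\frac{h^2s^2}{2\alpha},\qquad \frac{\bar\alpha s\sqrt n}q-\frac{\bar\alpha s^2}{2q^2},\qquad -\frac{zu}q-\frac{\bar\alpha z\mu s\sqrt n}q+\frac{\bar\alpha z\mu s^2}{q^2}-\frac{\bar\alpha\mu^2s^2}{2vq^2}.$$
The third expression uses (4) and the local limit theorem.

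The $\sqrt n$ terms cancel, since $\bar\alpha(1-z\mu)/q=h$. The identities $B(1-\mu)=\mu-zv$ and $B^2e^z=1-z^2v$ give $1-2z\mu+\mu^2/v=B^2(e^z+w)$. Therefore, locally uniformly,
$$\frac{p_n(u,s)}{p_n(0,0)}\to\exp\Big(-\theta u-\frac{h^2s^2}{2\rho\sigma^2}\Big).$$

Fix $R>0$ and consider the half-plane $\{\operatorname{sgn}(\theta)u\ge-R\}$. On its intersection with a sufficiently large circle about the origin, the ratios are eventually at most $1/2$. Log-concavity along rays then gives a common exponentially decaying bound on the half-plane. Integrating over $\{\theta u\ge u_0\}$ by dominated convergence proves the lemma. ∎

## 4. Proof of Theorem 1

We use the following consequence of the Borel–Cantelli lemma. Suppose an event for one sample has probability $\pi_n$. If $m\pi_n$ decays exponentially in $n$, then almost surely, for large $n$, no sample realises the event. If $m\pi_n$ grows exponentially, then almost surely, for large $n$, some sample does.

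Put $D^+=n\Lambda_1-1$ and $D^-=1-n\Lambda_n$, so that $n\|\Lambda-\bot\|_\infty=\max(D^+,D^-)$. These are the sample minima of $nY_1-1$ and $1-nY_n$.

**(a)** Fix $\alpha$ and $z\ne-\log\alpha$, and let $k=\lfloor\alpha n\rfloor$. Apply Lemma 8 at $(k/n,z)$. The event $\{\theta(\phi_k(Y)-t)\ge0\}$ has probability $e^{-nI(\alpha,z)+o(n)}$.

For $c>0$, taking $z$ on either side of $z_\pm$ gives $\phi_k(\Lambda)\to L_c^-(\alpha)$ and $M_k\to L_c^+(\alpha)$. For $c=0$, take $z$ on either side of $-\log\alpha$ and use $\phi_k(\Lambda)\le M_k$.

We have $\Pi(s)=\max_{0\le j\le n}(n\phi_j(Y)-js)$. A least concave majorant is the minimum of all affine majorants. Writing $\Pi_i$ for the function associated with $Y^i$, we obtain
$$n\phi_k(V)=\min_s\max_i\,(ks+\Pi_i(s)),\qquad nM_k=\max_i\min_s\,(ks+\Pi_i(s)). \tag{11}$$
Taking $s=q$ gives $\phi_k(V)\le t+\max_ix_i/n$. If $\theta>0$ and $I>c$, then (9) shows that eventually every $x_i\le0$. Since $\phi_k(V)\ge M_k$, it follows that $\phi_k(V)\to L_c^+(\alpha)$.

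Monotone functions that converge to a continuous function, on a dense set and at the endpoints, converge uniformly. For the partial sums, the only nontrivial endpoint is $V_1\to1-e^{-c}=L_c^+(0)$, which is [1, Corollary 4.17]. This proves the first two claims.

Now let $c>0$. Slopes of convergent concave functions converge wherever the limit is differentiable. Hence $n\Lambda_{\lfloor\alpha n\rfloor}\to q_c^-(\alpha)$.

Lemma 6 gives $D^+\to J^{-1}(c)$ and $D^-\to e^{-c}$. These limits match the endpoint values of $q_c^-$ in Lemma 5, so the convergence of $n\Lambda_k$ is uniform. Finally, $F_n(a)\le a^{n-1}$ implies $J(a)\ge-\log a$, and so $J^{-1}(c)\ge e^{-c}$.

**(b)** Let $k=\lfloor\alpha n\rfloor$ and $H_n(s)=P(\phi_k(Y)-k/n\le s)$. Since $\Delta^\downarrow$ is star-shaped about $\bot$, the ratio $H_n(s)/s^{n-1}$ is nonincreasing.

The set $\Delta^\downarrow$ is a simplex with vertices $(1/j,\dots,1/j,0,\dots,0)$. So for small $s$ the ratio equals
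$$\prod_{j<n}\Big(\min\Big(1,\frac kj\Big)-\frac kn\Big)^{-1}=\binom{n-1}k\frac{n^{n-1}}{k^{n-k-1}(n-k)^k}=(\alpha\bar\alpha)^{-n}e^{o(n)}.$$

Let $s_n\to0$ and fix $z<0$. Monotonicity and Lemma 8 give
$$\frac{e^{-I}}{t-\alpha}\le\liminf_n\frac{H_n(s_n)^{1/(n-1)}}{s_n}\le\limsup_n\frac{H_n(s_n)^{1/(n-1)}}{s_n}\le\frac1{\alpha\bar\alpha}.$$
As $z\to-\infty$,
$$e^I(t-\alpha)=\alpha\bar\alpha\,\big(\alpha+\bar\alpha B(1-\mu)\big)\,e^{\bar\alpha(B+z)}\to\alpha\bar\alpha .$$
Thus $mH_n(s\varepsilon)=(s/(\alpha\bar\alpha))^ne^{o(n)}$ for each $s>0$. It follows that $(\phi_k(\Lambda)-k/n)/\varepsilon\to\alpha\bar\alpha$. Concavity gives $(n\Lambda_k-1)/\varepsilon\to1-2\alpha$.

At the endpoints, Lemma 6 gives $mF_n(s\varepsilon)=s^ne^{o(n)}$ and $mP(nY_n\ge1-s\varepsilon)=s^{n-1}$. Hence $D^\pm/\varepsilon\to1$, and the convergence is uniform.

**(c)** Either condition implies $(\log m)/n\to\infty$. For the condition on the norm, this follows from $\|\cdot\|_\infty\le\|\cdot\|_p$ and [1, Theorem 4.15]. Then (b) gives
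$$n\|\Lambda-\bot\|_p\sim(p+1)^{-1/p}\,n^{1/p}\varepsilon,$$
with constant $1$ for $p=\infty$. The condition $n^{1/p}\varepsilon\to0$ is equivalent to the stated one. ∎

## 5. Proof of Theorem 2

A solution $a_n$ exists by (3) and continuity. By (5), $mF_n(a_n)\to1$. In particular $F_n(a_n)\to0$, so $e^{a_n}/n\to0$ by (7). Therefore (3) gives
$$s_n:=\frac1{n|J'(a_n)|}\asymp\min(1,a_n)\frac{e^{a_n}}n=o(\min(1,a_n)).$$
By (3) and continuity, $J'$ and $K$ change by a factor $1+o(1)$ within distance $O(s_n)$ of $a_n$. Hence $mF_n(a_n-us_n)\to e^{-u}$ for each $u$. Equivalently,
$$(a_n-D^+)/s_n\Rightarrow G. \tag{12}$$

**Case $\omega=\infty$.** Fix $u>0$ and put $b=\varepsilon(1+u/n)$. By (6) and (7),
$$P(D^+\le b)\le mF_n(b)\le e^uF_n(1/\varepsilon)\to0,\qquad \limsup P(D^->b)\le\exp(-e^u).$$
Letting $u\to\infty$ shows that $P(D^+>D^-)\to1$. So (12) gives the result.

**Case $\omega<\infty$.** Here $\varepsilon\to0$. Put $a=\varepsilon(1-u/n)$ and $a'=\varepsilon(1-u'/n)$.

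We have $ne^{-1-1/a}\to\omega$. Indeed, $1/a-1/\varepsilon\to0$ when $1/\varepsilon\le\sqrt n$. Otherwise both $ne^{-1/a}$ and $ne^{-1/\varepsilon}$ tend to zero.

By (6) and (7),
$$mF_n(a)\to e^{-u-\omega},\qquad ma'^{\,n-1}\to e^{-u'},\qquad F_n(a/a')\to0 .$$
Consequently
$$P(D^+>a,\ D^->a')=\big(1-F_n(a)-a'^{\,n-1}(1-F_n(a/a'))\big)^m\to\exp(-e^{-u-\omega}-e^{-u'}).$$
Thus $n\big(1-\max(D^+,D^-)/\varepsilon\big)\Rightarrow\min(G-\omega,G')$.

The limit of $mF_n(a)$ and the monotonicity of $F_n$ also give $a_n=\varepsilon(1+(\omega+o(1))/n)$. By (3), $s_n\sim\varepsilon/n$. The result follows. ∎

## 6. Proof of Theorem 3

At stage $n$ we use the parameters $(k/n,\,z_\pm(k/n,c_n))$. They converge, and we suppress their dependence on $n$. They satisfy $me^{-nI}=\sqrt n$, so part (a) follows at once from Lemma 8 and independence of the samples.

For (b), we have $\theta>0$ and hence $0<\rho<1$. Associate to each sample the convex function
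$$\psi(p)=\Pi(q+p/\sqrt n)+k(q+p/\sqrt n)-nt .$$
It satisfies $\psi(0)=x$, and its right derivative is $(k-N(q+p/\sqrt n))/\sqrt n$. By (11),
$$n(\phi_k(V)-t)=\min_p\max_i\psi_i(p),\qquad n(M_k-t)=\max_i\min_p\psi_i(p). \tag{13}$$

**Step 1: the high curves become Poisson parabolas.** Fix $S$. By (8) and (9), $m$ times the law of $(x,y)$, restricted to $\{x>-S\}$, converges weakly to the corresponding restriction of
$$\Theta(dx,dy)=A\theta e^{-\theta x}\varphi_\sigma(y)\,dx\,dy .$$

Condition on bounded values of $(x,y)$ and on which coordinates exceed $q$. The upper coordinates are then i.i.d. copies of $q+\beta\,\mathrm{Exp}(1)$ conditioned on their sum. The lower ones are i.i.d. copies of $qU_z$ conditioned on their sum. Both sums are within $O(\sqrt n)$ of their means.

By the local limit theorem, this conditioning changes the density of any one or two coordinates by a factor $1+o(1)$, uniformly on bounded sets. The unconditioned densities at $q$ are $h/\alpha$ and $h/\bar\alpha$. So, for $p\ne0$, the number of coordinates between $q$ and $q+p/\sqrt n$ has first two factorial moments asymptotic to $h|p|\sqrt n$ and $h^2p^2n$.

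Chebyshev's inequality gives $\psi'(p)=-y+hp+o_P(1)$. By monotonicity this is locally uniform in $p$. Hence the finite family $\{\psi_i:x_i>-S\}$ converges in law, in the locally uniform topology, to the family
$$p\mapsto x-yp+hp^2/2, \tag{14}$$
indexed by the points with $x>-S$ of a Poisson process of intensity $\Theta$.

**Step 2: the low curves are negligible.** We claim that, for fixed $R,u>0$,
$$\lim_{S\to\infty}\limsup_n\ mP\Big(x\le-S,\ \max_{|p|\le R}\psi(p)>-u\Big)=0. \tag{15}$$
By convexity it suffices to treat $p=\pm R$.

Since $\partial_\alpha q\ne0$, there is $\alpha'=\alpha+O(n^{-1/2})$ with $q(\alpha',z)=q+p/\sqrt n$. Denote quantities at $(\alpha',z)$ by primes. Then $x'=\psi(p)+\Delta$, where
$$\Delta=n\big[(\alpha'-\alpha)q'-(t'-t)\big]=O(\sqrt n).$$
By (2) and Taylor's formula, $nI'+\theta'\Delta=nI+O(1)$.

Convexity gives $\psi(p)-x\le R\,|N(q')-k|/\sqrt n$. So the event $\{x\le-S,\ \psi(p)>-u\}$ implies
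$$x'>\Delta-u,\qquad |y'|\ge(S-u)/R-O(1).$$
Applying (9) at $(\alpha',z)$ proves (15).

**Step 3: passing to the limit in (13).** Only finitely many of the parabolas (14) exceed a given level on a given compact interval. Their maximum $\Psi$ is strictly convex and tends to infinity at $\pm\infty$. It therefore has a unique minimiser $p_*$.

Since $\Theta$ has a density, almost surely no three parabolas meet at a point, and none passes through the vertex of another. So exactly one of the following holds:

1. A single parabola attains $\Psi(p_*)$ at $p_*$, and its vertex is there.
2. Exactly two do, with nonzero slopes of opposite signs.

Choose $R$ and $u$, and then $S$, large. Outside an event of arbitrarily small probability, we have $|p_*|<R$ and $\Psi(p_*)>1-u$. By (15), we may also assume that all curves with $x\le-S$ are at most $-u$ on $[-R,R]$, both at stage $n$ and in the limit. By Step 1 and Skorokhod's representation theorem, the remaining curves may be coupled to converge locally uniformly.

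By convexity, the minimum and the minimisers of $\max_i\psi_i$ then converge to $\Psi(p_*)$ and $p_*$.

In case 1, $\max_i\psi_i$ eventually equals a single $\psi_i$ on a fixed neighbourhood of $p_*$. A minimiser of the maximum is then a local, hence global, minimiser of that $\psi_i$. So the two quantities in (13) are equal.

In case 2, every parabola has its minimum strictly below $\Psi(p_*)$. So the two quantities in (13) eventually differ.

It remains to find the law of $\Psi(p_*)$ and the probability of case 1.

**Step 4: the limit law.** Put $\kappa=1-\rho$, $X=\theta x-\log A$, $Z=-y/\sigma$ and $\tau=\theta\sigma p$. After the transformation $\psi\mapsto\theta\psi-\log A$, the parabolas become
$$\tau\mapsto X+Z\tau+\tfrac12(\kappa^{-1}-1)\tau^2,$$
where $(X,Z)$ has intensity $e^{-X}\varphi(Z)$.

Describe a parabola at the location $\tau=\kappa T$ by its value $g+\kappa T^2/2$ and its slope $s$. For fixed $T$, the map $(X,Z)\mapsto(g,s)$ has Jacobian one, and the intensity becomes
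$$e^{-g}\varphi(s-T)\,dg\,ds .$$
In particular, the probability that no parabola exceeds this value at this location is $\exp(-e^{-g})$. We now apply Mecke's formula in the two cases.

Parametrising a parabola by its vertex has Jacobian $\kappa^{-1}-1$, and $d\tau=\kappa\,dT$. So case 1 contributes
$$\rho\,e^{-g}\exp(-e^{-g})\,\varphi(T)\,dg\,dT .$$

Parametrising a pair of parabolas by their crossing point and their slopes there has Jacobian $|s_2-s_1|$. Also
$$\iint_{s_1<0<s_2}(s_2-s_1)\,\varphi(s_1-T)\,\varphi(s_2-T)\,ds_1\,ds_2=\varphi(T).$$
So case 2 contributes
$$(1-\rho)\,e^{-2g}\exp(-e^{-g})\,\varphi(T)\,dg\,dT .$$

Thus case 1 has probability $\rho$. In either case, $T$ is standard normal and independent of $g$. The variable $e^{-g}$ has the law of $E$ in case 1, and of $E+E'$ in case 2. Hence $\theta\Psi(p_*)-\log A=g+\kappa T^2/2$ has the law of $W$. ∎

## 7. Proof of Theorem 4

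Let $T_r$ be the sum of the $r$ smallest coordinates of $Y$. Its sample minimum is $R_r=1-M_{n-r}$.

### Part (a)

Put $\tau=(\log m)/d$. We may assume that $\tau\ge1$ and $d^3\tau^2e^{-\tau}\le1/4$, since otherwise the bound is trivial. Set
$$\delta=\tau/m,\qquad \eta=2d^2\delta^{1/d}\le2d^2\tau e^{-\tau}\le\tfrac12,\qquad X_r=\nu_rT_r^r .$$
Since $\nu_r\ge(n^2/(2r^2))^r$, for $r\le d$ the event $X_r<\delta$ implies $T_r<\eta/n^2$.

Let $k=n-r$. Listed in random order, the $r$ smallest coordinates have density
$$r!\,\nu_r\,(1-s-kb)^{k-1}\,\mathbf 1\{s+kb<1\},$$
where $s$ is their sum and $b$ is their maximum. Given these coordinates, the excesses of the other $k$ over $b$, in random order, are uniform on a simplex of total mass $1-s-kb$. This has two consequences.

- For $s\le\eta/n^2$, we have $(1-s-kb)^{k-1}\ge1-\eta$. So the density of $X_r$ on $[0,\delta]$ lies in $[1-\eta,1]$.
- Given $X_r<\delta$, the probability that $X_{r'}<\delta$ for some $r'\in(r,d]$ is at most $2\eta$. Indeed, some excess must then be below $\eta/n^2$, while their total is at least $1/2$. This has probability at most $2k(k-1)\eta/n^2$.

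Let $H=\#\{r\le d:X_r<\delta\}$. The two facts give $\mathbb E(H-1)_+\le2d\delta\eta$. Since $d\delta\le\eta$, this bound and the density bound also hold for $d$ independent $\mathrm{Exp}(1)$ variables.

In both models, consider the law of $(X_r\wedge\delta)_{r\le d}$ away from the point $(\delta,\dots,\delta)$. Compare it with the sum over $r$ of the laws of $(\delta,\dots,X_r,\dots,\delta)$ restricted to $\{X_r<\delta\}$. The difference has total variation norm at most
$$\mathbb E[(H+1)\mathbf 1_{H\ge2}]\le3\,\mathbb E(H-1)_+ .$$
By the density bounds, the truncated laws in the two models are therefore within $Cd\delta\eta$ of each other.

Take $m$ independent copies, take coordinatewise minima, and multiply by $m$. This shows that $(E_r\wedge\tau)_{r\le d}$ is within $Cd\tau\eta$ of a vector of independent $\mathrm{Exp}(1)$ variables truncated at $\tau$. Removing the truncation costs $O(de^{-\tau})$. The total is $O(d^3\tau^2e^{-\tau})$, as claimed.

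### Part (b)

Let $\ell=\log m\to\infty$, and let $n=n(m)\ge2$ be arbitrary. Call $r\in[1,n-1]$ a *defect* if $R_{r-1}+R_{r+1}<2R_r$, where $R_0=0$ and $R_n=1$. Concavification is inactive exactly when there is no defect.

Take $d=\min(n-1,\lfloor\ell^{0.7}\rfloor)$. By (a), at a cost of $o(1)$ we may treat $E_1,\dots,E_d$ as independent exponentials. With probability $1-o(1)$, we have $|\log E_r|\le2\log\ell$ for all $r\le d$. We first locate the defects on this event. All error terms are deterministic and uniform.

**Locating the defects.** Put $\nu_0=1$. For $1\le r\le n-2$, put
$$\delta_r=\log\frac{\nu_r^2}{\nu_{r-1}\nu_{r+1}}=2\log\Big(1+\frac1r\Big)+\log\frac{n-r+1}{n-r-1}\ \in\Big[0,\ \frac2r+\frac2{n-r-1}\Big].$$
Summation by parts gives, for $2\le r\le n-1$,
$$\frac{\log\nu_{r-1}}{r-1}-\frac{\log\nu_r}r=\frac1{r(r-1)}\sum_{j<r}j\delta_j=O\Big(\frac{\log r}r\Big).$$

Let $u_r=\log(R_r/R_{r-1})$ and $Q_r=E_{r-1}E_{r+1}/E_r^2$. From $r\log R_r=\log E_r-\ell-\log\nu_r$ we obtain
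$$u_r=\frac\ell{r(r-1)}+O\Big(\frac{\log\ell}r\Big)\qquad(2\le r\le d), \tag{16}$$
$$(r+1)u_{r+1}-(r-1)u_r=\log Q_r+\delta_r\qquad(2\le r<d). \tag{17}$$

Define
$$\chi(u)=u-\log(2-e^{-u})=-\log\big(1-(1-e^{-u})^2\big).$$
On $[0,2]$ we have $\chi(u)\asymp u^2$ and $\chi(u)=u^2+O(u^3)$.

An index $2\le r<d$ is a defect if and only if $u_{r+1}<u_r-\chi(u_r)$. By (17), this is equivalent to
$$-\log Q_r>\delta_r+(r+1)\chi(u_r)-2u_r. \tag{18}$$
For $r<d$ there are three ranges.

- If $r\le\sqrt\ell$, then (16) gives $u_{r+1}>\log2$. There is no defect.
- If $\sqrt\ell<r<\ell^{0.65}$, the right side of (18) is at least a constant times $\ell^{0.05}$. The left side is at most $8\log\ell$. There is no defect.
- If $r\ge\ell^{0.65}$, then $u_r=(\ell/r^2)(1+O(\ell^{-0.29}))=O(\ell^{-0.3})$ and $\ell^2/r^3\le\ell^{0.05}$. So the right side of (18) equals $\ell^2/r^3+\delta_r+o(1)$.

If $d=n-1$, then $r=n-1$ is not a defect, because $R_{n-1}\le(\ell^2e^{-\ell})^{1/d}<1/2$.

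The remaining defect events with $r<d$ are therefore sandwiched between two families of the form
$$\mathcal B_r=\{Q_r<e^{-y_r}\},\qquad y_r=\ell^2/r^3+\delta_r+o(1),\qquad \ell^{0.65}\le r<d,$$
with deterministic $y_r$. The following estimates apply to both families.

**The mean number of defects.** For independent $E,E'\sim\mathrm{Exp}(1)$, we have $P(EE'<s)\sim s\log(1/s)$ as $s\to0$. Also $P(EE'<s)\le s(2+|\log s|)$ for all $s>0$. Conditioning on $E_r$ and using $\mathbb EE_r^2=2$ gives
$$P(Q_r<e^{-y})\sim2ye^{-y}\qquad(y\to\infty). \tag{19}$$

Put $x=\ell^2/n^3$, $\lambda=\frac23ne^{-x}$ and $\Sigma=\sum_rP(\mathcal B_r)$. After passing to a subsequence, one of three cases holds.

*Case 1: $x\ge2\log\ell$.* Then $d=n-1$ and $\lambda\to0$. Also $\Sigma\le Cne^{-x/2}\to0$.

*Case 2: $x$ is bounded.* Then $\lambda\to\infty$, and $d$ is at least a constant times $\ell^{2/3}$. So $y_r$ is bounded for $d/2\le r<d$, and $\Sigma\to\infty$.

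*Case 3: $x\to\infty$ and $x<2\log\ell$.* Then $n=\ell^{2/3+o(1)}$ and $d=n-1$. For all relevant $k$, we have $y_{n-k}\ge x+3kx/n-o(1)$. If $kx/n\to s>0$, then $y_{n-k}=x+3s+o(1)$. By (19) and dominated convergence,
$$\Sigma\sim2xe^{-x}\,\frac nx\int_0^\infty e^{-3s}\,ds=\lambda .$$

**Poisson approximation.** If $\Sigma\to0$, then $d=n-1$ and there is no defect with probability tending to one.

If $\Sigma\to\infty$, note that events $\mathcal B_r$ with indices in one residue class modulo 3 are independent. So the probability that none occurs is at most $e^{-\Sigma/3}\to0$.

It remains to treat Case 3 with $\Sigma$ bounded. Each $\mathcal B_r$ is independent of the family $\{\mathcal B_{r'}:|r-r'|>2\}$. The Chen–Stein bound [9, Theorem 1] therefore gives
$$\big|P(\text{no }\mathcal B_r\text{ occurs})-e^{-\Sigma}\big|\le\sum_{|r-r'|\le2}P(\mathcal B_r)P(\mathcal B_{r'})+\sum_{0<|r-r'|\le2}P(\mathcal B_r\cap\mathcal B_{r'}).$$
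The first sum is $O(\Sigma\,xe^{-x})=o(1)$.

For the second sum, write $s_r=e^{-y_r}$. The event $\mathcal B_r\cap\mathcal B_{r+1}$ implies $E_{r-1}E_{r+2}<s_rs_{r+1}E_rE_{r+1}$. Since $P(EE'<s)\le C\sqrt s$, its probability is $O(s_r+s_{r+1})$.

For $\mathcal B_r\cap\mathcal B_{r+2}$, condition on $E_r,E_{r+1},E_{r+2}$ and put $b=s_rE_r^2+s_{r+2}E_{r+2}^2$. Then
$$P(\mathcal B_r\cap\mathcal B_{r+2})\le\mathbb E\big[\min(1,b/E_{r+1})^2\big]\le2\,\mathbb Eb=4(s_r+s_{r+2}).$$

By (19), $\sum_rs_r=O(\Sigma/x)=o(1)$. So the second sum also tends to zero.

In every case, the probability of no defect is $e^{-\lambda}+o(1)$. Since the sequence $n(m)$ was arbitrary, the convergence is uniform in $n$. ∎
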